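\documentclass[11pt, a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\G}[2]{G_{#1,#2}}
\newcommand{\Exp}{\,\mathbb{E}}
\renewcommand{\Pr}{\,\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Bin}{Bin}

\title{The $t$-improper chromatic number of random graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the theorem of Kang and McDiarmid that gives the asymptotic value of the $t$-improper chromatic number of the random graph $\G{n}{p}$, for constant $p$ and varying $t=t(n)$. We prove it in full from the Chernoff--Hoeffding bounds and Jensen's inequality. The main step is a single crude moment estimate for a weighted count of colourings. The case $t=0$ is Bollob\'as's theorem on the chromatic number, which we obtain without martingales or Janson's inequality.
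\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\G{n}{p}$ be the random graph on $[n]=\{1,\ldots,n\}$ in which each pair is an edge with probability $p$, independently of the others. For an integer $t\ge0$, call a set $S$ of vertices of a graph $G$ {\it $t$-dependent} if the maximum degree $\Delta(G[S])$ is at most $t$. We write $\alpha^t(G)$ for the largest size of such a set. The {\it $t$-improper chromatic number} $\chi^t(G)$ is the least number of $t$-dependent sets into which the vertices can be partitioned. Throughout, $0<p<1$ is fixed, $q=1-p$ and $b=1/q$, and a.a.s.\ means with probability tending to $1$ as $n\to\infty$.

The parameter $\chi^0$ is the usual chromatic number. Bollob\'as~\cite{Bol88} and Matula and Ku\v cera~\cite{MaKu90} proved that $\chi^0(\G{n}{p})\sim n/(2\log_b n)$ a.a.s., as Grimmett and McDiarmid~\cite{GrMc75} had conjectured. Kang and McDiarmid~\cite{KaMc10} extended this to growing $t$, and have recently applied the extension to the resilience of the chromatic number~\cite{KaMc26}. Finer results are known for $\alpha^t$ with $t$ fixed~\cite{FKM10}, and for sets constrained by their average degree or density~\cite{FKM14,BBSV19}. Our purpose is to give a simpler proof of the main theorem of~\cite{KaMc10}, which reads as follows.

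\begin{theorem}[Kang and McDiarmid]\label{thm:main}
There is a continuous, strictly increasing function $\kappa_p$ on $[0,\infty)$, satisfying $\kappa_p(0)=2/\ln b$ and $\kappa_p(\tau)\sim\tau/p$ as $\tau\to\infty$, with these two properties.
\begin{enumerate}
\item If $t(n)=o(n)$, then a.a.s.\ $\displaystyle \chi^t(\G{n}{p})\sim\frac{n}{\kappa_p(t/\ln n)\ln n}$.
\item If $t(n)\sim np/x$ for a fixed non-integer $x>0$, then a.a.s.\ $\chi^t(\G{n}{p})=\lceil x\rceil$.
\end{enumerate}
\end{theorem}

\noindent
The difficulty lies in the upper bound for $t=O(\ln n)$. The proof in~\cite{KaMc10} first bounds from below the probability that a $k$-set is $t$-dependent, using Stirling's formula, a coupling of fixed-size random graphs and a hypergeometric tail bound. It then applies Janson's inequality. Small and large intersections of $k$-sets require different arguments there, and the large ones require a further large deviations lemma.

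We need none of these steps. We show that, if a graph has no large $t$-dependent set, then in a suitable weighted count of colourings only heavily overlapping pairs of colourings can contribute to the moment of order $1+\theta$. One estimate shows that their contribution is tiny. A moment of order $1+\theta$ is at least the same power of the mean, so such graphs must be very rare. The calculation has no cases and tolerates errors as large as $\exp(o(n\ln n))$. For large $t$ an arbitrary balanced partition suffices, so we can also do without the decomposition theorem of Lov\'asz used in~\cite{KaMc10}.

Several of the ingredients are borrowed. The function $\kappa_p$ and the first moment lower bound are from~\cite{KaMc10}, and the greedy removal of colour classes is from~\cite{Bol88}. The idea of planting a structure, so that only large overlaps with it need be counted, comes from the proofs of the spread lemma~\cite{ALWZ21,FKNP21}. Closest to our argument is the second moment proof of that lemma by Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ22}, which draws on the planting trick of~\cite{AcCo08}. Our weights are Cram\'er's change of measure (see~\cite{DeZe98}). Bounding a moment of order $1+\theta$ by subadditivity and concavity is a familiar device for random cascades~\cite{KaPe76} and in information theory~\cite{Hay11}. What we add is the combination of these ideas in Lemma~\ref{lem:tail}.

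Section~\ref{sec:first} defines $\kappa_p$ and proves the lower bound. Section~\ref{sec:moment} contains the moment calculation, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

\section{Large deviations and the first moment}\label{sec:first}

For $0\le y\le p$, with the convention $0\ln 0=0$, let
\[
\Lambda^*(y)=y\ln\frac yp+(1-y)\ln\frac{1-y}{q}.
\]
We quote only the Chernoff--Hoeffding bounds~\cite[Theorem~1]{Hoe63}: for $0\le y\le p$, $0<a<1$ and $\eta>0$,
\begin{equation}\label{eqn:chernoff}
\Pr(\Bin(N,p)\le yN)\le e^{-N\Lambda^*(y)}
\quad\text{and}\quad
\Pr(\Bin(N,a)\ge(a+\eta)N)\le e^{-2\eta^2N}.
\end{equation}

The function $\Lambda^*$ is continuous and has negative derivative on $(0,p)$, so it decreases strictly from $\Lambda^*(0)=\ln b$ to $\Lambda^*(p)=0$. Hence $y\mapsto 2y/\Lambda^*(y)$ is a continuous increasing bijection from $[0,p)$ to $[0,\infty)$. Let $\varphi$ be its inverse, and define
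\[
\kappa_p(\tau)=\frac{2}{\Lambda^*(\varphi(\tau))}.
\]
Then $\kappa_p$ is continuous and strictly increasing, $\kappa_p(0)=2/\ln b$, and $\tau/\kappa_p(\tau)=\varphi(\tau)\to p$ as $\tau\to\infty$, as Theorem~\ref{thm:main} requires. This is the function of~\cite{KaMc10}, where it is defined as the root $\kappa>\tau/p$ of $\kappa\Lambda^*(\tau/\kappa)=2$.

Given any sequence $t=t(n)$, put $a_n=\varphi(t/\ln n)$ and $K=K(n)=\kappa_p(t/\ln n)\ln n$. Thus
\begin{equation}\label{eqn:K}
t=a_nK,\qquad K\Lambda^*(a_n)=2\ln n,\qquad K\ge 2\log_b n.
\end{equation}
One should picture a colour class as a set of about $K$ vertices with edge density about $a_n$. The first moment shows that no class can be much larger.

\begin{lemma}\label{lem:lower}
For any $t(n)$ and fixed $0<\eps<1$, a.a.s.\ $\chi^t(\G{n}{p})\ge(1-\eps)n/K$.
\end{lemma}

\begin{proof}
Let $s=\lceil(1+\eps)K\rceil$. Since $t\le a_ns$, a $t$-dependent set of $s+1$ vertices spans at most $a_n\binom{s+1}{2}$ edges. By~\eqref{eqn:chernoff} and~\eqref{eqn:K}, the expected number of such sets is at most
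\[
n^{s+1}\exp\left(-\binom{s+1}{2}\Lambda^*(a_n)\right)
=\left(ne^{-s\Lambda^*(a_n)/2}\right)^{s+1}\le n^{-\eps(s+1)}\to0.
\]
So a.a.s.\ $\chi^t(\G{n}{p})\ge n/s$, and $s\le K/(1-\eps)$ for large $n$ because $K\to\infty$.
\end{proof}

\noindent
In the other direction, a slightly smaller random graph of this density is very likely to have maximum degree at most $t$.

\begin{lemma}\label{lem:degree}
Suppose $a_n\to a\in[0,p]$. Fix $0<\eps<1$ and let $k=\lfloor(1-\eps)K\rfloor$. Then there is a constant $c>0$ such that $\Pr(\Delta(\G{k}{a})>t)\le e^{-ck}$ for large $n$.
\end{lemma}

\begin{proof}
If $a=0$, then $\G{k}{a}$ has no edges. If $a>0$, then $t/k\ge a_n/(1-\eps)\ge(1+\eps)a$ for large $n$. By~\eqref{eqn:chernoff} and a union bound over the vertices, the probability is at most $ke^{-2\eps^2a^2k}$, and $k\to\infty$.
\end{proof}

\section{A fractional moment calculation}\label{sec:moment}

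We now prove the upper bound in the main case, where $t/\ln n$ tends to a finite limit.

\begin{lemma}\label{lem:upper}
Suppose $a_n\to a<p$, and fix $0<\eps<1$. Then a.a.s.\ $\chi^t(\G{n}{p})\le(1-\eps)^{-3}n/K$.
\end{lemma}

\noindent
We deduce this from the following tail bound, which is the heart of the paper.

\begin{lemma}\label{lem:tail}
Fix $0\le a<p$, $0<\kappa<2/\Lambda^*(a)$ and $0<\eps<1$. There is a constant $\delta>0$ such that the following holds for all sufficiently large integers $r$. If the integers $k$ and $t$ satisfy $1\le k\le\kappa\ln r$ and $\Pr(\Delta(\G{k}{a})\le t)\ge1/2$, then, with $m=rk$,
\[
\Pr\left(\alpha^t(\G{m}{p})\le(1-\eps)k\right)\le r^{-\delta m}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $k=\lfloor(1-\eps)K\rfloor$, $r=\lceil n/(\ln n)^3\rceil$ and $m=rk$. We have $K\sim2\ln n/\Lambda^*(a)$ and $\ln r\sim\ln n$. So, for large $n$, the hypotheses of Lemma~\ref{lem:tail} hold with $\kappa=(2-\eps)/\Lambda^*(a)$, the last of them by Lemma~\ref{lem:degree}. The probability that some $m$-subset of $[n]$ contains no $t$-dependent set of more than $(1-\eps)k$ vertices is therefore at most
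\[
\binom nm r^{-\delta m}\le\left(e(\ln n)^3r^{-\delta}\right)^m\to0.
\]
Thus a.a.s.\ we can keep removing $t$-dependent sets of more than $(1-\eps)k$ vertices until fewer than $m$ vertices are left. Treating these as singleton classes, we use at most $n/((1-\eps)k)+m$ colours. This is $((1-\eps)^{-2}+o(1))n/K$, since $m=O(n/(\ln n)^2)$.
\end{proof}

The idea behind Lemma~\ref{lem:tail} is this. Take a graph with no large $t$-dependent set, split it into $r$ parts of size $k$, and redraw each part as a copy of $\G{k}{a}$. A set with at most one vertex in each part is unaffected. Hence any large $t$-dependent set of the new graph must often meet the same part more than once. In the proof, the redrawing is carried out by weights.

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
We work in $\G{m}{p}$, and write $B$ for the event that $\alpha^t(\G{m}{p})\le(1-\eps)k$.

Give each pair $f$ of vertices the weight $w_f=a/p$ if $f$ is an edge, and $w_f=(1-a)/q$ if not. The weights are independent with mean $1$. Multiplying the probability measure by $w_f$ changes the edge probability of $f$ from $p$ to $a$. Moreover,
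\[
\rho=\Exp\left(w_f^{1+\theta}\right)=a\left(\frac ap\right)^{\theta}+(1-a)\left(\frac{1-a}{q}\right)^{\theta}=1+\theta\Lambda^*(a)+O(\theta^2)
\]
as $\theta\downarrow0$. Since $\kappa\Lambda^*(a)<2$, we may fix $0<\theta\le1$ so that $\gamma=\theta-(\kappa/2)\ln\rho$ is positive. Then $\rho\ge1$ by Jensen's inequality, and
\begin{equation}\label{eqn:theta}
\rho^{k/2}r^{-\theta}\le r^{-\gamma}.
\end{equation}

For a partition $\pi$ of $[m]$, let $|\pi|$ be its number of parts, let $P(\pi)$ be the set of pairs that lie inside a part, and let $W_\pi=\prod_{f\in P(\pi)}w_f$. Let $\Sigma$ be the set of ordered partitions of $[m]$ into $r$ parts of size $k$. Note that $|\Sigma|=m!/(k!)^r\ge(m/e)^m/k^m=(r/e)^m$. For $\sigma\in\Sigma$, consider the events
\begin{itemize}
\item[$A_\sigma$:] every part of $\sigma$ is $t$-dependent;
\item[$B_\sigma$:] every $t$-dependent set with at most one vertex in each part of $\sigma$ has size at most $(1-\eps)k$.
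\end{itemize}
Define
\[
X_\sigma=W_\sigma\ind_{A_\sigma}\ind_{B_\sigma}
\qquad\text{and}\qquad
X=\frac1{|\Sigma|}\sum_{\sigma\in\Sigma}X_\sigma.
\]
The event $B_\sigma$ contains $B$ and depends only on pairs outside $P(\sigma)$, whereas $W_\sigma\ind_{A_\sigma}$ depends only on pairs in $P(\sigma)$. So $\Exp(X_\sigma)=\Pr(\Delta(\G{k}{a})\le t)^r\Pr(B_\sigma)$, and therefore
\begin{equation}\label{eqn:mean}
\Exp(X)\ge2^{-r}\Pr(B).
\end{equation}

We next bound $\Exp(X^{1+\theta})$, which is the average over $\sigma\in\Sigma$ of $\Exp(X_\sigma X^\theta)$. Fix $\sigma$. For $\sigma'\in\Sigma$, let $\sigma\wedge\sigma'$ be the partition formed by the non-empty intersections of a part of $\sigma$ with a part of $\sigma'$. If $B_\sigma$ and $A_{\sigma'}$ both hold, then each part of $\sigma'$ meets at most $(1-\eps)k$ parts of $\sigma$, as we see by choosing one of its vertices from each part that it meets. In that case $\sigma\wedge\sigma'$ belongs to the set $\Pi$ of refinements $\pi$ of $\sigma$ with $|\pi|\le(1-\eps)m$. Put
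\[
Y_\pi=\frac1{|\Sigma|}\sum_{\sigma'\,:\,\sigma\wedge\sigma'=\pi}W_{\sigma'}.
\]
We have just shown that $X\le\sum_{\pi\in\Pi}Y_\pi$ on $B_\sigma$. As $y\mapsto y^\theta$ is subadditive, it follows that
\begin{equation}\label{eqn:split}
X_\sigma X^\theta\le\sum_{\pi\in\Pi}W_\sigma Y_\pi^\theta.
\end{equation}
Also $|\Pi|\le k^m$, since a refinement of $\sigma$ is determined by naming, for each vertex, the least vertex in its part.

Fix $\pi\in\Pi$, and condition on which pairs in $P(\sigma)$ are edges. This determines $W_\sigma$ and $W_\pi$. If $\sigma\wedge\sigma'=\pi$, then $P(\sigma)\cap P(\sigma')=P(\pi)$, so $W_{\sigma'}$ has conditional mean $W_\pi$. There are at most $r^{|\pi|}$ such $\sigma'$, since each arises by distributing the parts of $\pi$ among $r$ classes. Hence $Y_\pi$ has conditional mean at most $e^mr^{|\pi|-m}W_\pi$. By the concavity of $y\mapsto y^\theta$,
\[
\Exp\left(W_\sigma Y_\pi^\theta\right)
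\le\left(e^mr^{|\pi|-m}\right)^\theta\Exp\left(W_\sigma W_\pi^\theta\right)
=\left(e^mr^{|\pi|-m}\right)^\theta\rho^{|P(\pi)|}.
\]
A part of size $\ell\le k$ contains at most $k(\ell-1)/2$ pairs, so $|P(\pi)|\le k(m-|\pi|)/2$. Using~\eqref{eqn:theta} and $m-|\pi|\ge\eps m$, we obtain
\[
\Exp\left(W_\sigma Y_\pi^\theta\right)\le e^m\left(\rho^{k/2}r^{-\theta}\right)^{m-|\pi|}\le e^mr^{-\gamma\eps m}.
\]
By~\eqref{eqn:split}, then, $\Exp(X^{1+\theta})\le(ekr^{-\gamma\eps})^m$.

Finally, by~\eqref{eqn:mean} and Jensen's inequality,
\[
\left(2^{-r}\Pr(B)\right)^2\le\left(2^{-r}\Pr(B)\right)^{1+\theta}\le\Exp\left(X^{1+\theta}\right)\le\left(ekr^{-\gamma\eps}\right)^m.
\]
Thus $\Pr(B)\le(4ekr^{-\gamma\eps})^{m/2}$. Since $k\le\kappa\ln r$, the lemma holds with $\delta=\gamma\eps/3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We claim that, for any $t(n)$ and fixed $0<\eps<1$, a.a.s.
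\begin{equation}\label{eqn:both}
(1-\eps)\frac nK\le\chi^t(\G{n}{p})\le\left\lceil(1-\eps)^{-3}\frac nK\right\rceil.
\end{equation}
The left inequality is Lemma~\ref{lem:lower}. For the right one, it is enough that every subsequence has a further subsequence along which the failure probability tends to $0$. Lemmas~\ref{lem:degree} and~\ref{lem:upper} hold along subsequences with the same proofs, so by compactness we may assume that $a_n\to a\in[0,p]$.

If $a<p$, we apply Lemma~\ref{lem:upper}. If $a=p$, let $k=\lfloor(1-\eps)K\rfloor$, and note that $k/\ln n\to\infty$ by~\eqref{eqn:K}. Fix any partition of $[n]$ into $\lceil n/k\rceil$ sets of size at most $k$. By Lemma~\ref{lem:degree}, all these sets are $t$-dependent except with probability at most $ne^{-ck}\to0$. This proves~\eqref{eqn:both}.

If $t=o(n)$, then $K=O(t+\ln n)=o(n)$. So $n/K\to\infty$, and~\eqref{eqn:both} gives the first part of the theorem. If $t\sim np/x$, then $K\sim t/p$ and so $n/K\to x$. When $x$ is not an integer, we may choose $\eps$ so that $\lceil x\rceil-1<(1-\eps)x$ and $(1-\eps)^{-3}x<\lceil x\rceil$. Then~\eqref{eqn:both} gives the second part. \qed

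\section{Concluding remarks}

The only property of $t$-dependence used in Lemma~\ref{lem:tail} is that it passes to subsets. The same proof therefore applies to any hereditary graph property that $\G{k}{a}$ has with probability at least $1/2$. For proper colouring one can take $a=0$ and $\theta=1$. For $a>0$, taking $\theta=1$ would lose a constant factor in the size of the colour classes, and this is why we use a fractional moment.

The bound $\exp(-\Omega(m\ln m))$ in Lemma~\ref{lem:tail} is weaker than the bound $\exp(-\Omega(m^2/(\ln m)^5))$ that Janson's inequality gives in~\cite{KaMc10}. It suffices because the union bound is over only $\exp(O(m\ln\ln m))$ sets. We have not considered the sparse case $p=o(1)$, which is the subject of a separate result in~\cite{KaMc10}.

\end{document}
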